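\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\voct}{v_{oct}}
\newcommand{\cut}{\backslash\backslash}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Turaev realizations of least volume for classical and virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Adams et al., every classical or virtual link has a diagram whose realization in its thickened Turaev surface is hyperbolic. We show that the surface can be prescribed and the volume made as small as possible. On a surface of Euler characteristic $2-n\le 0$, every hyperbolic Turaev realization has volume at least an explicit number $V_n$. Every link attains $V_n$ on every such surface with $n$ large, subject only to a necessary orientability condition. Moreover, a classical knot has hyperbolic realizations in every genus above its Turaev genus. We then compute the Turaev volumes of all trivial links and of the virtual figure-eight knot, and prove that classical Turaev volume equals hyperbolic volume for hyperbolic alternating links of volume less than $26.7$.
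\end{abstract}

\maketitle

\section{Introduction}

Links in $S^3$, which we call classical, form part of the larger theory of virtual links. A virtual link can be given by a planar diagram with virtual crossings, or by a link in a thickened surface up to stabilization \cite{Kup}. Many links of both kinds are not hyperbolic. In \cite{TH}, Adams, Eisenberg, Greenberg, Kapoor, Liang, O'Connor, Pacheco-Tallaj and Wang used a construction of Turaev \cite{Tur} to attach hyperbolic manifolds to all of them. We begin by recalling it.

Diagrams are connected unless stated otherwise, and ``crossing'' means classical crossing. We regard a diagram $D$ as a $4$-valent graph whose vertices are its $c(D)$ crossings. Giving every crossing its $A$-smoothing produces $s_A(D)$ circles, the \emph{$A$-circles}. The $s_B(D)$ \emph{$B$-circles} are defined likewise.

\begin{definition}
The \emph{Turaev surface} $S_T(D)$ is obtained by attaching to the graph a black disk along each $A$-circle and a white disk along each $B$-circle. On this surface the graph is a link projection $P(D)$ that is \emph{fully alternating}, that is, alternating with disk faces. The link it describes in the orientable $I$-bundle over $S_T(D)$ is the \emph{Turaev realization} of $D$.
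\end{definition}

We measure a closed surface $S$ by its \emph{Euler genus} $2-\chi(S)$, which is twice the genus when $S$ is orientable. The Euler genus of $S_T(D)$ is
\begin{equation}\label{eq:n}
n(D)=2+c(D)-s_A(D)-s_B(D).
\end{equation}
If $D$ is a classical diagram of $L$, then $S_T(D)$ is a Heegaard surface of $S^3$, and the realization is $L$ itself, lying in a neighborhood of that surface. We call $n(D)/2$ the genus of $D$. It is zero exactly when $D$ is a connected sum of alternating diagrams. See \cite{DFKLS} for these facts.

\begin{definition}
A link in an $I$-bundle is \emph{tg-hyperbolic} if, once boundary spheres are capped off and boundary tori are deleted, its complement has a complete finite-volume hyperbolic metric with totally geodesic boundary. If the realization of $D$ is tg-hyperbolic, we call $D$ \emph{Turaev hyperbolic} and write $\vol_T(D)$ for the volume. The least such volume over all diagrams of $L$ is the \emph{Turaev volume} $\vol_T(L)$. The least over classical diagrams is the \emph{classical Turaev volume} $\vol_{CT}(L)$.
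\end{definition}

A projection is \emph{reduced} if no face is a monogon. A monogon of $P(D)$ is a kink of $D$, and removing it changes neither the link nor the realization. A projection on $S\neq S^2$ is \emph{obviously prime} if no disk whose boundary meets it in two points contains a crossing. The following extension of Menasco's theorem \cite{Men} is from \cite{thick}; see also \cite[Theorems 1.2 and 1.3]{TH}.

\begin{theorem}\label{thm:crit}
Let $P$ be a reduced fully alternating projection on a closed surface $S\ne S^2$. If its link is tg-hyperbolic, then $P$ is obviously prime. The converse holds when $\chi(S)\le0$.
\end{theorem}

The main theorem of \cite{TH} says that every link has a Turaev hyperbolic diagram, and that every classical link has a classical one. It does not specify the surface or the volume. Here we specify both. Let $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$, and for $n\ge2$ put
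\begin{equation}\label{eq:V}
V_n=4n\left[2\Lambda\Big(\frac\pi4\Big)+\Lambda\Big(\frac\pi4+\frac{\pi}{2n}\Big)+\Lambda\Big(\frac\pi4-\frac{\pi}{2n}\Big)\right].
\end{equation}
This sequence is increasing, since $\Lambda$ is concave on $[0,\pi/2]$. With $\voct=8\Lambda(\pi/4)=3.6638\dots$, we have
\[
V_2=2\voct,\qquad V_3=5\voct,\qquad V_4=26.70\dots,\qquad V_n=2n\voct-\pi^2/n+O(n^{-3}).
\]

Our main result, Theorem \ref{thm:main}, has two halves. No realization on a surface of Euler genus $n\ge 2$ has volume less than $V_n$. And every link with a $c$-crossing diagram attains $V_n$ on every surface with $n\ge4c+4$, provided that for orientable surfaces we start from a diagram with orientable Turaev surface. So the least Turaev volume in a fixed large genus is known exactly, and it does not depend on the link. For small genus, Theorem \ref{thm:range} shows that a classical knot has Turaev hyperbolic diagrams in every genus above its Turaev genus. The Turaev genus itself also occurs if the knot is prime and not a $2$-braid.

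The lower bound used in \cite{TH} is $(n-2)\voct$, which comes from Miyamoto \cite{Miy}. Howie and Purcell \cite{HP} give a bound in terms of twist number, which reads $(2n-3)\voct$ for the diagrams that attain $V_n$. Our proof cuts and doubles along both checkerboard surfaces, as Champanerkar, Kofman and Purcell do in $S^3$ \cite{CKP}, and then uses the fact that smoothing a crossing is a Dehn filling of the resulting manifold. The extremal hyperbolic structures are those of regular tiling links, studied in \cite{ACM,KK}. That every classical link has a diagram with a single $A$-circle is known \cite{one}. We need a single $A$-circle and a single $B$-circle at the same time.

No Turaev volume was determined in \cite{TH}, but several values were conjectured. We prove the conjectured values for the trivial knot and the virtual figure-eight knot, and the conjecture that $\vol_T$ and $\vol_{CT}$ differ for the trivial knot. It is also conjectured there that $\vol_{CT}(L)=\vol(S^3\setminus L)$ for every hyperbolic alternating link. This is shown in \cite{TH} for knots of volume below $\voct$ and for two-component links of volume below $2\voct$. We prove it for all volumes below $V_4$, which covers every such link with at most $11$ crossings. We do not prove it in general.

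Section 2 constructs the diagrams. Section 3 proves the lower bound and the main theorem. Section 4 contains the exact values and the questions that remain.

\section{State circles of Turaev surfaces}

We begin with three observations. Call a corner of a crossing \emph{black} if the $A$-smoothing joins its two edges, and \emph{white} otherwise.

First, $S_T(D)$ is orientable exactly when the edges can be directed so that incoming and outgoing edges alternate around each crossing. Indeed, such directions orient all state circles, and we orient the black disks with their boundaries and the white disks against them. The same condition says that $D$, drawn with disk faces on its supporting oriented surface, is checkerboard colorable. So orientability is unaffected by classical Reidemeister moves in a disk that is free of virtual crossings.

Second, suppose that a set of crossings is joined to the remaining crossings by exactly two edges. Closing up the two sides gives diagrams $D_1$ and $D_2$, which we call \emph{summands} of $D$. One $A$-circle and one $B$-circle run through both edges, so $S_T(D)=S_T(D_1)\#S_T(D_2)$. We call $D$ \emph{indecomposable} if it has at least two crossings and no such two-edge cut. If $S_T(D)\neq S^2$, then a disk violating obvious primeness, such as a neighborhood of a monogon, cuts off a summand whose Turaev surface is a sphere. Theorem \ref{thm:crit} therefore gives:
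\begin{equation}\label{eq:crit}
\text{if $n(D)\ge2$ and no summand $D'$ has $n(D')=0$, then $D$ is Turaev hyperbolic.}
\end{equation}

Third, consider the Reidemeister moves. A Type I move adds a kink whose loop is a new circle in one of the two states. We may choose the state, and the side of the edge on which the loop lies. A Type II move pushes a finger along an arc $\alpha$ joining two points of the diagram, with virtual crossings wherever the interior of $\alpha$ meets the diagram. It adds two crossings and changes each of the two states by band surgery along $\alpha$. If $\alpha$ joins different circles of a state, they merge. If it joins a circle to itself, the circle splits or stays whole, and changing the side from which $\alpha$ arrives at one end interchanges these outcomes. When the diagram is classical and $\alpha$ lies in one region, the circle splits.

\begin{definition}
A diagram is \emph{two-faced} if $s_A(D)=s_B(D)=1$. By \eqref{eq:n}, it then has $n(D)=c(D)$.
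\end{definition}

\begin{lemma}\label{lem:merge}
If $s_A(D)\ge2$, then two classical Reidemeister moves near one crossing lower $s_A$ by one, preserve $s_B$, and add three crossings. The same holds with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
Since $D$ is connected, two different $A$-circles meet at some crossing. The edges $e,e'$ of a white corner of this crossing lie on these two circles. Inside the corner, add to $e$ a kink whose loop is a $B$-circle. The loop lies on the same $A$-circle as $e$. Now make a Type II move from the loop to $e'$, inside the corner. This merges the two $A$-circles, and it merges the new $B$-circle with an old one.
\end{proof}

\begin{theorem}\label{thm:twofaced}
Let $D_0$ be a diagram of $L$ with $c$ crossings, and let $S$ be a closed surface of Euler genus $n\ge4c+4$. If $S$ is orientable, assume that $S_T(D_0)$ is orientable. Then $L$ has a two-faced diagram $D$ with $S_T(D)\cong S$. If $D_0$ is classical and $S$ is orientable, then $D$ is classical.
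\end{theorem}

\begin{proof}
By \eqref{eq:n}, $s_A(D_0)+s_B(D_0)-2\le c$. So at most $c$ applications of Lemma \ref{lem:merge} give a two-faced diagram $D_1$ with $c_1\le4c$ crossings. They create no virtual crossings and preserve orientability.

To adjust the surface we use four diagrams of a trivial arc, each with two-faced closure.
\begin{enumerate}[(a)]
\item Add a kink and apply Lemma \ref{lem:merge}. This gives a classical diagram with $4$ crossings.
\item Add a kink whose loop is an $A$-circle, and push the loop across an adjacent edge by a classical Type II move. The closure now has $(s_A,s_B)=(1,2)$. Apply Lemma \ref{lem:merge}. This gives a classical diagram with $6$ crossings.
\item Make a Type II move along an arc that leaves the strand on one side and returns on the other. This gives a virtual diagram with $2$ crossings.
\item Make the first two moves of (b), but let the finger reach the adjacent edge from its other side. This gives a virtual diagram with $3$ crossings.
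\end{enumerate}
The closures of (a) and (b) have orientable Turaev surfaces. The closure of (c) has Gauss code $1212$, so its surface is a Klein bottle \cite[Theorem 2.1]{TH}. The surface of (d) has odd Euler genus, so it is also nonorientable.

Inserting one of these into an edge preserves the link and keeps the diagram two-faced. It changes the Turaev surface by a connected sum. If $S$ is orientable, then $n-c_1\ge4$ is even, so it is a sum of $4$'s and $6$'s, and we insert copies of (a) and (b) into $D_1$. Otherwise we write $n-c_1$ as a sum of $2$'s and $3$'s and insert copies of (c) and (d).
\end{proof}

We now turn to small genus. In \cite{TH}, summands are eliminated by successive Type II moves. The next lemma eliminates a whole chain of them with a single move.

\begin{lemma}\label{lem:chain}
Let $F_1,\dots,F_m$, $m\ge1$, be indecomposable classical diagrams of oriented links. In each, choose a crossing and order its two strands. For each $j<m$, form the connected sum of the component of the second strand of $F_j$ with the component of the first strand of $F_{j+1}$. The resulting link has an indecomposable classical diagram $D$ with
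\[
2\le n(D)\le 2+\sum_j n(F_j).
\]
\end{lemma}

\begin{proof}
At the chosen crossing of $F_j$ pick a black corner. Let $e_j$ be its edge on the first strand and $e_j'$ its edge on the second. These edges are distinct, since an indecomposable diagram has no loops. The two black corners of a crossing lie on opposite sides of the first strand. So we can choose the corners successively so that the corner of $F_{j+1}$ lies to the left of $e_{j+1}$ exactly when the corner of $F_j$ lies to the left of $e_j'$.

Form the sums along $e_j'$ and $e_{j+1}$. The regions containing the chosen corners merge into one region, and the $A$-circles through these corners merge into one circle. Obtain $D$ by a Type II move from $e_1$ to $e_m'$ inside this region, and call the new crossings $x$ and $y$. The move raises $s_A$ by one and lowers $s_B$ by at most one. This proves the upper bound.

The edges of each $F_j$ survive in $D$ as edge-disjoint paths, so no two-edge cut of $D$ separates two crossings of $F_j$. Contract the crossings of each $F_j$ to a point. Consecutive points are joined by two edges, and $x$ is joined to $y$ by two edges. The remaining four edges join each of $x,y$ to the first point and to the last point. A cut that does not separate $x$ from $y$ is a cut of a doubled cycle, so it has at least four edges. A cut that separates them contains both edges $xy$, one edge at the first point and one at the last. Hence $D$ is indecomposable. It is not alternating, so $n(D)\ge2$.
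\end{proof}

\begin{theorem}\label{thm:range}
Let $L$ be a classical link with $\mu$ components, and let $g_0$ be the least genus of a classical diagram of $L$. Then $L$ has a classical Turaev hyperbolic diagram of genus $g$ for every $g\ge g_0+\mu$. If $L$ is nonsplit, prime and not a closed $2$-braid, this holds for every $g\ge g_0$.
\end{theorem}

\begin{proof}
Let $U$ be the standard trefoil diagram with one crossing changed. It is an indecomposable diagram of the trivial knot, of genus one. Suppose that $L$ has an indecomposable diagram of genus $h\ge1$. Sum it with a chain of copies of $U$, attaching each copy to an unused edge of the previous one. As in the last proof, the only two-edge cuts of the result are those at which the sums were made, and both sides of each have positive genus. By \eqref{eq:crit} we obtain Turaev hyperbolic diagrams in every genus $g\ge h$.

For the first statement, it remains to find such a diagram with $1\le h\le g_0+\mu$. Split a diagram of genus $g_0$ along two-edge cuts as far as possible, and discard the pieces with one crossing. If nothing is left, $L$ is trivial and we use $U$. Otherwise $L$ is an iterated sum of links with indecomposable diagrams, whose genera add up to $g_0$. A sum of oriented links depends only on the components that are joined, so we may reassemble the pieces with Lemma \ref{lem:chain}. If all pieces are knot diagrams, one application suffices.

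Otherwise let $E_1,\dots,E_r$ be the pieces with $\mu_i\ge2$ components. Order them so that each is attached to the sum of the earlier ones. Then $\mu=\mu_1+\sum_{i\ge2}(\mu_i-1)$. Start from $E_1$, and attach the knot pieces that belong to its components, using at most one application for each component. For $i\ge2$, choose a crossing of $E_i$ between its attaching component and another component $K$. One application attaches $E_i$ followed by the knot pieces that belong to $K$. At most $\mu_i-2$ further applications deal with the other new components. The total is at most $\mu$. If the lemma was never needed, apply it once with $m=1$.

For the second statement, take a diagram of genus $g_0$ with as few crossings as possible. It is indecomposable, since otherwise one summand would represent the trivial knot and could be dropped. If $g_0\ge1$ we are done. If $g_0=0$, the diagram is alternating and its realization is $L$, which is hyperbolic by \cite{Men}. Lemma \ref{lem:chain} with $m=1$ then gives an indecomposable diagram of genus one.
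\end{proof}

For knots, the bound $g_0+1$ cannot be improved. Composite alternating knots and $2$-braid knots have $g_0=0$, and their genus zero realizations are not hyperbolic.

\section{Least Turaev volume for classical and virtual links}

Let $P$ be a checkerboard colored $4$-valent graph with disk faces on a closed surface $S$, with $\chi(S)\le0$. Let $\widetilde S$ be $S$ if $S$ is orientable, and the orientable double cover otherwise. Let $\widetilde P$ be the lift of $P$. The \emph{chunk} of $P$ is $\widetilde S\times[0,1]$ with $\widetilde P$ drawn on $\widetilde S\times\{0\}$ and its vertices removed. When we need compact manifolds, we truncate the vertices to squares.

For $P=P(D)$, the realization lifts to an alternating link in $\widetilde S\times I$. The two checkerboard surfaces cut its complement into two copies of the chunk \cite[Section 3]{HP}. Each face of one copy is glued to the same face of the other by a rotation through one edge, and the edges are identified in fours.

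\begin{lemma}\label{lem:regular}
A two-faced diagram $D$ with $n\ge2$ crossings is Turaev hyperbolic, and $\vol_T(D)=V_n$. Its chunk has a hyperbolic structure with geodesic faces meeting at right angles.
\end{lemma}

\begin{proof}
This is the construction of \cite{ACM} for a regular tiling. Both faces of $P(D)$ are $2n$-gons. For $n\ge3$, take the regular ideal prism over a $2n$-gon whose lateral dihedral angles are $\pi/2$. Its angles along the two bases are then $\pi/4$. Let $\Delta$ be the half cut off by the plane of symmetry between the bases. This plane meets the lateral faces orthogonally, in a right-angled $2n$-gon. For $n=2$, let $\Delta$ be half of a regular ideal octahedron. This is a square pyramid with the same angles and an ideal apex. In both cases $\vol(\Delta)=V_n/4$, by the formula for ideal prisms \cite[Chapter 7]{Thu}. It also follows from \cite{Kel}, since $\Delta$ consists of $4n$ possibly truncated orthoschemes with angles $\pi/2n,\pi/4,\pi/4$.

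Realize the part of the chunk over each face as a copy of $\Delta$, and glue along the lateral faces. Four right angles surround each lateral edge, and the angle along each edge of $\widetilde P$ is $\pi/4+\pi/4$. The faces are regular ideal polygons, so the rotations that glue the two chunks are isometries. Each crossing arc receives four right angles. Horoballs placed symmetrically at the ideal vertices of $\Delta$ are matched by all the gluings, so there is no shearing along edges and the structure is complete. For $n\ge3$ the right-angled polygons form the totally geodesic boundary.

If $S_T(D)$ is nonorientable, the deck transformation permutes the copies of $\Delta$ isometrically, so the structure descends. In either case the complement of the realization consists of four copies of $\Delta$.
\end{proof}

Write $\|X\|$ for the simplicial volume of a compact $3$-manifold $X$ with toral boundary, so that $v_{tet}\|X\|=\vol(X)$ when $X$ is hyperbolic. Here $v_{tet}$ is the volume of the regular ideal tetrahedron. Simplicial volume vanishes on Seifert fibered spaces, adds over the JSJ decomposition, and is subadditive under gluing along tori. In particular, Dehn filling does not increase it, and a hyperbolic filling of a hyperbolic manifold has strictly smaller volume. See \cite[Section 6.5]{Thu} and \cite{Soma}.

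For a properly embedded surface $\Sigma\subset X$, let $X\cut\Sigma$ be the result of cutting along $\Sigma$. Let $D_\Sigma X$ be the double of $X\cut\Sigma$ along the part of its boundary that comes from $\Sigma$. The inequality below is due to Agol, Storm and Thurston \cite[Theorem 9.1]{AST}. The equality case is due to Calegari, Freedman and Walker \cite[Theorem 5.5]{CFW}, and we state it in the form used in \cite[proof of Theorem 3.5]{Agol}.

\begin{theorem}\label{thm:AST}
Let $X$ be an orientable hyperbolic $3$-manifold of finite volume, and let $\Sigma$ be an embedded $\pi_1$-injective essential surface, possibly one-sided or disconnected. Then $\|D_\Sigma X\|\le2\|X\|$. If equality holds and no component of $X\cut\Sigma$ is an $I$-bundle, then $\Sigma$ is isotopic to a totally geodesic surface, and so $D_\Sigma X$ is hyperbolic.
\end{theorem}

\begin{lemma}\label{lem:AST}
Let $X$ be compact, orientable and irreducible, with boundary a union of incompressible tori. Let $\Sigma$ be a two-sided incompressible surface in $X$, no component of which is closed, a disk or a boundary-parallel annulus. Then $\|D_\Sigma X\|\le2\|X\|$.
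\end{lemma}

\begin{proof}
Isotope $\Sigma$ to meet the JSJ tori minimally. Its intersection $\Sigma_i$ with each piece $X_i$ is then essential. If $X_i$ is hyperbolic, Theorem \ref{thm:AST} gives $\|D_{\Sigma_i}X_i\|\le2\|X_i\|$. If $X_i$ is Seifert fibered, then $\Sigma_i$ is isotopic to a vertical or a horizontal surface, so $D_{\Sigma_i}X_i$ is Seifert fibered and has simplicial volume zero. The manifold $D_\Sigma X$ is obtained by gluing the $D_{\Sigma_i}X_i$ along tori. Summing over $i$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $D$ be a reduced Turaev hyperbolic diagram with $n(D)=n\ge2$. Then $\vol_T(D)\ge V_n$, with equality if and only if $D$ is two-faced.
\end{theorem}

\begin{proof}
Put $S=S_T(D)$ and $P=P(D)$. The lifted link in $\widetilde S\times I$ is tg-hyperbolic, so $\widetilde P$ is obviously prime by Theorem \ref{thm:crit}. Its checkerboard surfaces are essential and $\pi_1$-injective by \cite[Theorem 1.1]{HP}.

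If $\chi(S)=0$, let $N$ be the exterior of the lifted link and let $C(P)$ be the chunk. If $\chi(S)<0$, let $N$ be the double of that exterior along its geodesic boundary, and let $C(P)$ be the double of the chunk along $\widetilde S\times\{1\}$. In both cases $N$ is hyperbolic, and the checkerboard surfaces cut it into two copies of $C(P)\cong\widetilde S\times I$. Also $\vol(N)=k\,\vol_T(D)$, where $k\in\{1,2,4\}$ depends only on $S$.

Let $Q(P)$ be obtained by doubling $C(P)$ along its black faces, and then doubling the result along its white faces. It consists of four copies of $C(P)$. Each truncation square gives a boundary torus of $Q(P)$.

\smallskip
\noindent\emph{Step 1: $\|Q(P)\|\le2\|N\|$.}
Let $B\subset N$ be the black surface, including its mirror copy if $\chi(S)<0$, and put $X=D_BN$. Theorem \ref{thm:AST} gives $\|X\|\le2\|N\|$. The manifold $X$ is connected. It is irreducible, being the double of an irreducible manifold along an incompressible surface. A level copy of $\widetilde S$ in $C(P)$ is $\pi_1$-injective in $N$, hence in $N\cut B$, and hence in $X$, which retracts onto $N\cut B$. So $X$ is not a solid torus, and its boundary tori are incompressible.

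Each white face doubles to a two-sided planar surface in $X$. This surface has at least two boundary components, because $P$ is reduced. Let $\Sigma$ be the union of these surfaces. Then $X\cut\Sigma$ consists of two copies of the double $Z$ of $C(P)$ along its black faces, and $D_\Sigma X$ consists of two copies of $Q(P)$. No component of $\Sigma$ is a boundary-parallel annulus, since the solid torus that it cuts off would contain a copy of $Z$, and with it a $\pi_1$-injective copy of $\widetilde S$.

Suppose that $\Sigma$ has a compressing disk $E\subset Z$. Choose $E$ transverse to the black faces, with $\partial E$ meeting the edges as few times as possible. The curve $\partial E$ does meet an edge, since the white faces are disks. An outermost arc of intersection with the black faces cuts off a subdisk of $E$. Its boundary consists of an arc $\beta$ in a black face and an arc $\omega$ in a white face. The simple closed curve $\beta\cup\omega$ lies on a copy of $\widetilde S$ and crosses $\widetilde P$ twice. It is null-homotopic in $Z$, hence in the retract $C(P)$, so it bounds a disk in $\widetilde S$. By obvious primeness, this disk meets $\widetilde P$ in a subarc of one edge. That subarc and $\omega$ bound a bigon in the white face, contradicting minimality.

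Thus Lemma \ref{lem:AST} applies to $\Sigma$, and $2\|Q(P)\|\le2\|X\|\le4\|N\|$.

\smallskip
\noindent\emph{Step 2: smoothing is Dehn filling.}
Suppose that two distinct faces of the same color, say black, meet at a vertex $v$ of $P$. Smooth $v$ so that they merge. The new graph $P'$ is checkerboard colored and has disk faces, so $Q(P')$ is defined.

Let $H$ be a half-disk. We obtain $C(P')$ from $C(P)$ by attaching a block $H\times I$ to each truncation square over $v$, along $(\text{semicircle})\times I$. The rectangle $(\text{diameter})\times I$ joins the two black faces, and $H\times\partial I$ extends the white faces. Doubling a block along black and then along white produces a solid torus. So $Q(P')$ is a Dehn filling of $Q(P)$.

\smallskip
\noindent\emph{Step 3: reduction to two faces.}
Whenever there are two faces of one color, two such faces meet at a vertex, because the graph is connected. Repeating Step 2, we reach a graph $P_0$ on $S$ with one face of each color. It has $n$ vertices. The construction of Lemma \ref{lem:regular} makes $C(P_0)$ right-angled, with volume $kV_n/2$. So $Q(P_0)$ is hyperbolic, with volume $2kV_n$. Therefore
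\[
2kV_n=v_{tet}\|Q(P_0)\|\le v_{tet}\|Q(P)\|\le v_{tet}\|X\|\le2v_{tet}\|N\|=2k\,\vol_T(D).
\]

Suppose that equality holds throughout. Neither $N\cut B$ nor $Z$ is an $I$-bundle, since their doubles $X$ and $Q(P)$ have positive simplicial volume. The equality case of Theorem \ref{thm:AST} shows first that $X$ is hyperbolic, and then that $Q(P)$ is hyperbolic. Since $Q(P_0)$ has the same volume, no filling took place. Hence $P=P_0$ and $D$ is two-faced. The converse is Lemma \ref{lem:regular}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $L$ be a classical or virtual link with a $c$-crossing diagram $D_0$. Let $S$ be a closed surface of Euler genus $n\ge4c+4$. If $S$ is orientable, assume that $S_T(D_0)$ is orientable, as it always is when $D_0$ is classical. Then $L$ has a Turaev hyperbolic diagram $D$ with
\[
S_T(D)\cong S\qquad\text{and}\qquad\vol_T(D)=V_n.
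\]
If $D_0$ is classical and $S$ is orientable, then $D$ can be taken classical. No Turaev realization of any link on $S$ has smaller volume.
\end{theorem}

\begin{proof}
Theorem \ref{thm:twofaced} provides a two-faced diagram $D$ with Turaev surface $S$. Lemma \ref{lem:regular} shows that it is Turaev hyperbolic of volume $V_n$. The last statement is Theorem \ref{thm:lower}, applied after removing kinks.
\end{proof}

\begin{remark}
The threshold has the right order. By the equality case of Theorem \ref{thm:lower}, a link that attains $V_n$ in Euler genus $n$ has a diagram with $n$ crossings. So $4c+4$ cannot be replaced by anything smaller than the crossing number of $L$.
\end{remark}

\section{Some Turaev volumes}

Theorem \ref{thm:lower} leaves out the sphere and the projective plane. We treat these with the Kauffman bracket \cite{Kau}, normalized to be $1$ on the crossingless circle. Put $\zeta=e^{\pi i/4}$ and $d(L)=|\langle D\rangle(\zeta)|$. This is an invariant of virtual links, and it vanishes if $L$ has a disconnected diagram.

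Let $G\subset S_T(D)$ be the graph with a vertex in each black face and an edge through each crossing. Let $G^*$ be its dual, and let $\tau$ denote the number of spanning trees.

\begin{lemma}\label{lem:small}
If $S_T(D)$ is a sphere, then $d(L)=\tau(G)$. If it is a projective plane, then $d(L)^2=\tau(G)^2+\tau(G^*)^2$, and $L$ is not classical.
\end{lemma}

\begin{proof}
At $A=\zeta$ only states with one circle contribute to the bracket. A state with $r$ $B$-smoothings contributes $\zeta^{c(D)-2r}$. The $B$-smoothed crossings form a spanning subgraph of $G$, and the circles of the state bound a neighborhood of that subgraph.

On the sphere, the one-circle states are the spanning trees of $G$, and all have $r=s_A-1$. On the projective plane the neighborhood may also be a M\"obius band. These further states are the complements of the spanning trees of $G^*$, and they have $r=s_A$. In that case $\langle D\rangle(\zeta)$ is a power of $\zeta$ times $\tau(G)-i\,\tau(G^*)$.

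For a classical link, the exponents in the bracket are congruent modulo $4$, so $\langle D\rangle(\zeta)$ is a power of $\zeta$ times an integer. A Gaussian integer with nonzero real and imaginary parts is not of this form.
\end{proof}

\begin{theorem}\label{thm:trivial}
Let $O_\mu$ be the trivial link with $\mu$ components. Then
\[
\vol_T(O_1)=2\voct<\vol_{CT}(O_1),\qquad\text{and}\qquad \vol_T(O_\mu)=\vol_{CT}(O_\mu)=V_{2\mu-2}\quad\text{for }\mu\ge2.
\]
\end{theorem}

\begin{proof}
Suppose that $d(L)=1$. By Lemma \ref{lem:small}, no Turaev surface of $L$ is a projective plane. If one is a sphere, then $G$ consists of a tree and loops, so the realization is a trivial knot and is not hyperbolic. Hence $\vol_T(L)\ge V_2=2\voct$. For $O_1$, the closure of diagram (c) in the proof of Theorem \ref{thm:twofaced} attains this value.

By Theorem \ref{thm:lower}, a classical diagram of volume $V_2$ would reduce to a two-faced diagram with two crossings. But every classical knot diagram with two crossings has a kink. Since the minimum defining $\vol_{CT}$ is attained, $\vol_{CT}(O_1)>2\voct$.

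Now let $\mu\ge2$. Joining $\mu$ disjoint circles by $\mu-1$ classical Type II moves gives a two-faced diagram with $2\mu-2$ crossings. It remains to show that every diagram $D$ of $O_\mu$ has $n(D)\ge2\mu-2$. This is the thickness bound for Khovanov homology \cite{Man2}. We include the argument, since we need it for nonorientable surfaces too.

Khovanov homology with $\mathbb Z/2$ coefficients is an invariant of virtual links \cite{Man1}. Up to an overall shift, a generator over a state with $r$ $B$-smoothings has diagonal grading $\delta=p-r$. Here $p$ is the number of circles labeled $1$ minus the number labeled $x$. We claim that, for a connected diagram, every grading in which the homology is nonzero has the form $\pm1-r$ for some one-circle state.

We use induction on the number of crossings, the crossingless case being clear. If both smoothings of some crossing are connected, the claim follows from the long exact sequence for that crossing. Otherwise every crossing has a disconnecting smoothing, and one that cuts off the fewest crossings is a kink. Removing the kink shifts the homology and the gradings of the one-circle states by the same amount. This proves the claim.

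Changing one smoothing changes the number of circles by at most one. So a one-circle state has $s_A-1\le r\le c(D)-s_B+1$, and the gradings lie in an interval of length $n(D)+2$. For $O_\mu$ they span an interval of length $2\mu$. Thus $n(D)\ge2\mu-2$, and Theorem \ref{thm:lower} finishes the proof.
\end{proof}

\begin{remark}
Making two crossings of the figure-eight diagram virtual, where the two do not share a bigon, gives a knot with the same realization as diagram (c); see \cite[Section 4]{TH}. It has $d=1$, so its Turaev volume is also $2\voct$, as conjectured there. For the two-crossing diagram of $O_2$, the value $6.089\dots$ printed in \cite{TH} should read $2\voct$. That realization has four cusps, so Yoshida's theorem \cite{Yos} also rules out a smaller value.
\end{remark}

\begin{theorem}
The virtual figure-eight knot $K$, obtained by making one crossing of the standard diagram virtual, has its Turaev volume attained by that diagram. Thus $\vol_T(K)=2.6667\dots$.
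\end{theorem}

\begin{proof}
Call this diagram $D_0$. By \cite[Section 4]{TH}, its surface is a projective plane and $\vol_T(D_0)=2.6667\ldots<2\voct$. The two smoothings of a crossing of the figure-eight diagram are a trefoil and a Hopf link. They have three and two one-circle states, and together these give the one-circle states of $D_0$. Hence $d(K)^2=3^2+2^2=13$.

Let $D$ be any reduced Turaev hyperbolic diagram of $K$ with volume less than $2\voct$. By Theorem \ref{thm:lower} and Lemma \ref{lem:small}, its surface is a projective plane and $\{\tau(G),\tau(G^*)\}=\{2,3\}$. Exchanging the colors only mirrors the realization, so assume $\tau(G)=3$.

A bridge of $G$ or $G^*$ would give a separating curve through one crossing. One side of this curve is a disk, which contradicts obvious primeness. In a bridgeless graph every edge of a spanning tree can be exchanged, so there are at least as many spanning trees as vertices. It follows that, apart from loops, $G^*$ is a double edge and $G$ is a triple edge or a triangle.

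In the triangle case, \eqref{eq:n} gives $c(D)=4$, so $G$ has exactly one loop. The two non-loop edges of $G^*$ are dual to the mod $2$ boundary of a face of $G$. But a triangle with one loop has no mod $2$ cycle with exactly two edges.

So $G$ has two vertices and $c(D)=3$. Thus $G$ is a triple edge, and its two faces have lengths $2$ and $4$. It is obtained from a projective line with two vertices by doubling one edge, which determines the embedding. All of this applies to $D_0$ as well, so $\vol_T(D)=\vol_T(D_0)$.
\end{proof}

\begin{theorem}\label{thm:alt}
Let $L$ be a hyperbolic classical link, with $v=\vol(S^3\setminus L)$.
\begin{enumerate}[(i)]
\item If $v<V_4=26.70\dots$, then $\vol_{CT}(L)\ge v$, with equality if and only if $L$ is alternating.
\item If $v\le2\voct$ and $L$ is alternating, then $\vol_T(L)=v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be a classical Turaev hyperbolic diagram of $L$. Genus zero diagrams exist exactly when $L$ is alternating, and they have $\vol_T(D)=v$. If $D$ has genus one, then $S_T(D)$ is a Heegaard torus. So $S^3\setminus L$ is a Dehn filling of the complement of the realization, and $\vol_T(D)>v$. If the genus is at least two, then $\vol_T(D)\ge V_4>v$. This proves (i).

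For (ii), let $D$ be a reduced Turaev hyperbolic diagram of $L$, possibly virtual. By Theorem \ref{thm:lower} and Lemma \ref{lem:small}, we may assume that $S_T(D)$ is a sphere. Then $P(D)$ is a reduced prime alternating diagram with the same state sum as $D$. So $\langle D\rangle$ has span $4c(D)$ by \cite{Kau}.

Every virtual diagram $D'$ of $L$ is connected, since $d(L)=\tau(G)\ne0$. The span of its bracket is at most $2c(D')+2s_A(D')+2s_B(D')-4\le4c(D')$. Hence $D$ has the minimal number of crossings. Boden and Rushworth \cite{BR} prove that a minimal crossing diagram of a virtual link has minimal supporting genus, which here is zero. So $D$ is classical up to detour moves. Distinct classical links remain distinct as virtual links \cite{Kup}, so its realization is $L$ and $\vol_T(D)=v$.
\end{proof}

A hyperbolic link with $c\ge5$ crossings has volume at most $(c-5)\voct+4v_{tet}$ by \cite{Ada}. For $c=11$ this is $26.04\dots$, so part (i) applies to every hyperbolic link with at most $11$ crossings. Part (ii) applies, for instance, to the hyperbolic twist knots, the Whitehead link and the Borromean rings.

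Several questions of \cite{TH} remain open. The main one is whether Theorem \ref{thm:alt} holds with no restriction on $v$. Our proof shows that a classical diagram with $\vol_T(D)<v$ would need genus $g\ge2$ and $V_{2g}<v$. We have also not determined $\vol_{CT}(O_1)$, conjectured to be $9.5034\dots$, or decided whether $\vol_T=\vol_{CT}$ for all nontrivial classical links. Finally, we do not know whether $g_0+\mu$ can be replaced by $g_0+1$ in Theorem \ref{thm:range}.

\end{document}
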